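\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]

\DeclareMathOperator{\ev}{ev}
\newcommand{\eps}{\epsilon}
\newcommand{\bnu}{\boldsymbol{\nu}}

\begin{document}

\title[Closed series for generalised classical polynomials]{Closed formulae for the series representations of generalised classical polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Halln\"as and Langmann expanded the polynomial eigenfunctions of deformed Calogero-Sutherland operators in explicit polynomials attached to $M$ rows and $\tilde M$ columns. Their coefficients come from a recursion which requires a non-degeneracy condition. In this paper we give such expansions in closed form, for all particle numbers, all positive couplings and every ordering of the rows and columns. No non-degeneracy is needed in the Jack, Hermite and Laguerre cases. In the Jacobi and Bessel cases there remains one linear condition for each box of the Young diagram, and these conditions describe actual poles.
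\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
In this paper we obtain closed formulae for the many-variable classical polynomials which diagonalise operators of Calogero-Sutherland type and their deformations. Halln\"as and Langmann \cite{HL} constructed these polynomials as series
\begin{equation}\label{ansatz}
f_n+\sum_{m\prec n}u_n(m)f_m .
\end{equation}
Here the $f_m$ are explicit polynomials labelled by $m\in\mathbb Z^{M+\tilde M}$, and $n$ encodes a Young diagram $\lambda$ covered by $M$ rows and $\tilde M$ columns. The $u_n(m)$ are found from a recursion, under the assumption that the eigenvalue attached to $n$ differs from those attached to the $m\prec n$. This assumption can fail for all parameter values at once. For example, if $(M,\tilde M)=(1,3)$, then the diagrams $(3,3)$ and $(4,1,1)$ are encoded by $n=(3,1,1,1)$ and $m=(4,2,0,0)\prec n$, and their eigenvalues always coincide.

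We improve this construction in three respects. We replace the recursion by a finite sum of explicit products, in which the number of summation indices depends only on $M+\tilde M$. We remove the non-degeneracy assumption, apart from $|\lambda|$ linear conditions in the Jacobi and Bessel cases. Finally, we allow the rows and columns to be taken in any order, which can shorten the series considerably.

\subsection{Operators of Calogero-Sutherland type}
Fix $\kappa>0$ and complex polynomials $\alpha(z)=\alpha_2z^2+\alpha_1z+\alpha_0$ and $\beta(z)=\beta_1z+\beta_0$. Take variables $z_1,\dots,z_{N+\tilde N}$, and put $\delta_i=1$ for $i\le N$ and $\delta_i=-\kappa$ for $i>N$. After removal of the groundstate and a change of sign, the deformed operator of \cite{HL} is
\begin{equation}\label{L}
\mathcal L=\sum_i\Bigl(\delta_i\alpha(z_i)\partial_{z_i}^2+\bigl(\beta(z_i)+(\delta_i-1)\alpha'(z_i)\bigr)\partial_{z_i}\Bigr)
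+2\kappa\sum_{i\ne j}\frac{\alpha(z_i)}{\delta_j(z_i-z_j)}\partial_{z_i}.
\end{equation}
It acts on the algebra $\Lambda_{N,\tilde N,\kappa}$ generated by
\begin{equation}\label{tk}
t_k=\kappa\sum_i z_i^k/\delta_i,\qquad k\ge1 .
\end{equation}
We mostly regard the $t_k$ as free generators of the algebra $\Lambda$ of symmetric functions, and write $F(z)$ for the image of $F\in\Lambda$ under \eqref{tk}. Let $J_\lambda\in\Lambda$ be the Jack function with parameter $1/\kappa$ and power sums $t_k/\kappa$, normalised so that $t_1^{|\lambda|}$ has coefficient one. The super Jack polynomials $J_\lambda(z)$ with $\lambda_{N+1}\le\tilde N$ form a basis of $\Lambda_{N,\tilde N,\kappa}$, and the others vanish \cite{SV05}.

The box $s=(i,j)$ has content $c(s)=j-1-\kappa(i-1)$. The eigenvalues of $\mathcal L$ are
\begin{equation}\label{eig}
\mathcal E_\lambda=\sum_{s\in\lambda}\bigl(h+2\alpha_2c(s)\bigr),\qquad h=2\alpha_2(A-\kappa)+\beta_1,\quad A=\kappa N-\tilde N .
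\end{equation}

\subsection{Words and series}
A \emph{word} is a sequence $(\eps_1,\dots,\eps_r)$ of letters from $\{1,-\kappa\}$. We write $\eps^*$ for the letter other than $\eps$, so that $\eps+\eps^*=1-\kappa$ and $\eps\eps^*=-\kappa$.

A word cuts \emph{lanes} $L_1,\dots,L_r$ from the quadrant of boxes. The lane $L_k$ is the first row (if $\eps_k=1$) or the first column (if $\eps_k=-\kappa$) of what remains after deleting $L_1,\dots,L_{k-1}$. The union of the lanes is the \emph{hook} of the word. A vector $n\in\mathbb N_0^k$, $k\le r$, stands for the figure formed by the first $n_j$ boxes of $L_j$, $j\le k$. In particular, a partition $\lambda$ in the hook has coordinates $n_j(\lambda)=|\lambda\cap L_j|$. We set
\begin{equation}\label{coords}
o_j=\eps_1^*+\dots+\eps_{j-1}^*,\qquad x_j=o_j+\eps_jn_j,\qquad b_{jk}=\frac{\kappa}{\eps_j\eps_k}.
\end{equation}
Thus $o_j$ is the content of the first box of $L_j$, and $x_j$ is that of its first box outside the figure.

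Now put
\[
G_\eps(y)=\exp\sum_{k\ge1}\frac{t_ky^k}{\eps k},\qquad \Pi=\prod_{j=1}^rG_{\eps_j}(y_j),\qquad \Delta=\prod_{j<k}(1-y_k/y_j)^{b_{jk}},
\]
and define $f_m,\hat f_m\in\Lambda$, for $m\in\mathbb Z^r$, by
\begin{equation}\label{fdef}
\Delta\Pi=\sum_mf_my^m,\qquad \Delta^2\Pi=\sum_m\hat f_my^m .
\end{equation}
For the word consisting of $M$ letters $1$ followed by $\tilde M$ letters $-\kappa$, the $f_m(z)$ are the polynomials $f_m^{(M,\tilde M)}$ of \cite{HL}. Both $f_m$ and $\hat f_m$ vanish unless $m\succeq0$. Hence the relation
\begin{equation}\label{hatf}
\hat f_m=\sum_{l_{jk}\ge0}\ \prod_{j<k}(-1)^{l_{jk}}\binom{b_{jk}}{l_{jk}}\cdot f_{m+\sum_{j<k}l_{jk}(\mathbf e_j-\mathbf e_k)}
\end{equation}
is a finite sum. We write our formulae in the $\hat f_m$ because they are then shorter.

\subsection{Results and method}
Theorem~\ref{thmJ} expresses $J_\lambda$, for every word whose hook contains $\lambda$, as a sum over chains of partitions. Each term is one $\hat f_m$ times a ratio of products of linear factors, and no denominator vanishes for any $\kappa>0$. Theorem~\ref{thmP} gives a closed series \eqref{ansatz} for the eigenfunction of \eqref{L} with leading term $J_\lambda(z)$, for all $\alpha$, $\beta$, $N$ and $\tilde N$ such that
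\begin{equation}\label{C}
C_\lambda:=\prod_{(i,j)\in\lambda}\Bigl(h+\alpha_2\bigl(c(i,\lambda_i)+c(\lambda'_j,j)\bigr)\Bigr)\ne0 .
\end{equation}
In the Hermite and Laguerre cases $\alpha_2=0\ne\beta_1$, so \eqref{C} always holds. Proposition~\ref{sharp} shows that \eqref{C} follows from the assumption of \cite{HL}, and that neither it nor the hook condition can be dropped in general.

The method is as follows. When the lanes of a diagram have very different lengths, the Pieri formula yields a formal eigenfunction in the variables $y$ whose coefficients are rational in $n$. The reflection $x_j\mapsto\eps_j-x_j$ turns it into a functional dual to the super Jack polynomials in $y$. We prove this duality by adding boxes one at a time, so that coinciding eigenvalues do no harm. We then show that all terms which could be singular at rational $\kappa$ drop out.

\subsection{Special cases}
For $\lambda=(p,1^l)$ and the word $(1,-\kappa)$, Theorem~\ref{thmJ} says that $J_\lambda$ is proportional to
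\[
\hat f_{(p,l)}-\frac{p-1+\kappa(l+1)}{p+\kappa l}\hat f_{(p+1,l-1)}
=f_{(p,l)}+\frac{1-\kappa}{p+\kappa l}\sum_{i=1}^lf_{(p+i,l-i)} .
\]
For $p=3$, $\kappa\ne1$ and $l$ large, this is the choice that minimises $M+\tilde M$, and it has $l+1$ terms $f_m$. The choice $(M,\tilde M)=(0,3)$ has at most six terms, so minimising $M+\tilde M$, as proposed in \cite{HL}, need not minimise the number of terms. The word $(-\kappa,1)$, which is not available in \cite{HL}, gives three terms.

\subsection{Related previous work}
Series of the form \eqref{ansatz} originate with Langmann \cite{Lang}. Iterating the recursion gives explicit sums over paths, with eigenvalue differences as denominators \cite{HL}. Halln\"as \cite{Hal} expanded the $f_m^{(M,\tilde M)}$ in super Jack polynomials, proved completeness under a non-degeneracy condition, and deduced series for the super Jack polynomials.

For rows only, or columns only, Lassalle and Schlosser \cite{LS} found closed expansions of the Jack and Macdonald polynomials by inverting the Pieri formula. Diagrams $(p,1^l)$ had been treated by Kerov \cite{Ker}. Shiraishi \cite{Sh} proposed to read such expansions off a formal eigenfunction, and Noumi and Shiraishi \cite{NS} obtained that eigenfunction by continuing the tableau formula. We use both of these ideas, and for a constant word our weights are the Jack limit of those in \cite{NS}. The formulae in \cite{LS,NS} are for generic parameters, and their denominators can vanish at integer $\kappa$. What is new in Theorem~\ref{thmJ} is the treatment of arbitrary mixed words, and the reduction to a sum whose terms are all finite for every $\kappa>0$.

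The passage from Theorem~\ref{thmJ} to Theorem~\ref{thmP} uses expansions in Jack polynomials which are known in substance. They are Okounkov's binomial and tableau formulae \cite{Ok,OO}, extended to the deformed case by Sergeev and Veselov \cite{SV09}, where the product \eqref{C} also appears, and Lassalle's exponential formula in the Hermite case \cite{Las,BF,DH}. We need them for arbitrary words and include a short proof.

\subsection{Plan of the paper}
Section~\ref{sec2} collects the identities we need. The Jack case is treated in Section~\ref{sec3} and the general case in Section~\ref{sec4}. Section~\ref{sec5} comments on the scope of the results.

\subsection{Notation}
We identify partitions with their diagrams, and $\lambda'$ is the conjugate of $\lambda$. An \emph{$\eps$-strip} is a horizontal strip if $\eps=1$ and a vertical strip if $\eps=-\kappa$. We write $\mathbf e_j$ for the unit vectors, $|m|=\sum_jm_j$, and $m\preceq n$ if $m_j+\dots+m_r\le n_j+\dots+n_r$ for all $j$. Functions of $y$ are expanded in non-negative powers of the ratios $y_{j+1}/y_j$, and $[y^m]F$ is the coefficient of $y^m$ in $F$. Finally, $(b)_k=b(b+1)\cdots(b+k-1)$ and $\partial_k=\partial/\partial t_k$.

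\section{Identities}\label{sec2}

\subsection{Jack functions}
We quote three facts from \cite{St} and \cite[VI.6, VI.10]{Mac}. First, the $J_\lambda$ form a basis of $\Lambda$, depend continuously on $\kappa>0$, and satisfy $DJ_\lambda=2\sum_{s\in\lambda}c(s)\,J_\lambda$, where
\[
D=\sum_{j,k\ge1}\bigl(\kappa jk\,t_{j+k}\partial_j\partial_k+(j+k)t_jt_k\partial_{j+k}\bigr)+(1-\kappa)\sum_{k\ge1}k(k-1)t_k\partial_k .
\]
Second, there are numbers $j_\lambda>0$ such that
\begin{equation}\label{cauchy}
\exp\sum_{k\ge1}\frac{t_kt'_k}{\kappa k}=\sum_\lambda j_\lambda^{-1}J_\lambda(t)J_\lambda(t').
\end{equation}
Third, $G_\eps(y)J_\nu=\sum_\mu\pi_\eps(\nu,\mu)y^{|\mu/\nu|}J_\mu$, summed over the $\eps$-strips $\mu/\nu$, with
\begin{equation}\label{pieri}
\pi_\eps(\nu,\mu)=\prod_{i\in I}\Bigl(\frac1{p\eps-\xi_i}\prod_{j\le p,\ j\notin I}\frac{\xi_j+\eps-\xi_i}{\xi_j-\xi_i}\Bigr)\ne0 .
\end{equation}
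Here we use the word $(\eps^*,\dots,\eps^*)$ of any length $p$ whose hook contains $\mu$. The $\xi_j$ are the coordinates $x_j$ of $\nu$ for this word, and $I$ indexes the lanes which meet $\mu/\nu$. For $\eps=-\kappa$ this is the Pieri formula for the elementary symmetric functions, and $\eps=1$ follows by duality. By \eqref{cauchy} and \eqref{pieri}, $\partial_1J_\lambda$ is a combination of the $J_{\lambda\setminus s}$, $s$ a removable box, with non-zero coefficients.

It is convenient to encode products additively. For a finite sum $\chi=\sum_am_aq^a$, with $q$ formal, $a$ real and $m_a\in\mathbb Z$, put $\bar\chi=\sum_am_aq^{-a}$. If $m_0=0$, put $\ev\chi=\prod_aa^{m_a}$. Let
\[
Z=(1-q)(1-q^{-\kappa}),\qquad W_\nu=1-Z\sum_{s\in\nu}q^{c(s)} .
\]
If $\nu$ lies in the first $k-1$ lanes of a word, summing along the lanes gives
\begin{equation}\label{W}
W_\nu=q^{o_k}+\sum_{j<k}(1-q^{\eps_j^*})q^{x_j}.
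\end{equation}
Applying this to the constant word, we can write \eqref{pieri} as
\begin{equation}\label{pieri2}
\pi_\eps(\nu,\mu)=\ev\Bigl(\bar S\bigl((1-q^\eps)S-W_\nu\bigr)\Bigr),\qquad S=\sum_{s\in\mu/\nu}q^{c(s)} .
\end{equation}

\subsection{The operators in the Jack basis}
With $t_0=A$ and $t_{-1}=0$, define $E_l=\sum_{k\ge1}k\,t_{k+l-1}\partial_k$ and
\begin{multline*}
D_l=\kappa\sum_{j,k\ge1}jk\,t_{j+k+l-2}\partial_j\partial_k\\
+\sum_{k\ge1}k\Bigl(\sum_{i=0}^{k+l-2}t_it_{k+l-2-i}+\bigl(k-1-\kappa(k+l-1)\bigr)t_{k+l-2}\Bigr)\partial_k .
\end{multline*}
Suppose that an operator $X$, written in the Jack basis, only adds boxes or only removes boxes. For a polynomial $\phi(c)$, let $X\{\phi\}$ be obtained by multiplying each matrix element of $X$ by $\prod_s\phi(c(s))$, taken over the boxes added or removed. The next lemma is known; see \cite{BF,SV09,DH}.

\begin{lemma}\label{ops}
The map \eqref{tk} intertwines $\sum_l\alpha_lD_l+\sum_l\beta_lE_l$ with $\mathcal L$. Moreover, $D_2=D+2(A-\kappa)E_1$ and
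\[
E_0=\partial_1\{A+c\},\qquad D_1=\partial_1\{(A+c)(A-\kappa+c)\},\qquad D_0=2\partial_2\{A+c\}.
\]
\end{lemma}

\begin{proof}
The terms in $\beta$ clearly correspond, so let $\alpha=z^l$ and $\beta=0$. The second order parts agree because $\sum_i\delta_iz_i^l(\partial_{z_i}t_j)(\partial_{z_i}t_k)=\kappa jk\,t_{j+k+l-2}$. Symmetrising the last sum in \eqref{L} gives
\[
\mathcal Lt_k=k\sum_{i=0}^{k+l-2}t_it_{k+l-2-i}+\kappa k\sum_i\Bigl((k+l-1)\Bigl(1-\frac{\kappa}{\delta_i^2}\Bigr)-\frac l{\delta_i}\Bigr)z_i^{k+l-2}.
\]
This is the image of $D_lt_k$, since $1-\kappa/\delta_i^2=(1-\kappa)/\delta_i$.

The formula for $D_2$ is immediate. Next,
\begin{equation}\label{dc}
\partial_1\{c\}=\tfrac12[\partial_1,D]=\sum_{k\ge2}k\,t_{k-1}\partial_k ,
\end{equation}
which gives $E_0$. The relations $[E_0,D_l]=lD_{l-1}$ are evident from \eqref{L}. They therefore hold on $\Lambda$, since \eqref{tk} is injective in any given degree for large $N$, and both sides are polynomial in $A$. For $l=2$ we obtain the formula for $D_1$. For $l=1$ we then obtain $D_0=[\partial_1,\partial_1\{c\}]\{A+c\}=2\partial_2\{A+c\}$.
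\end{proof}

The following identity is a form of Euler's transformation of the hypergeometric equation. It holds in the completion of $\Lambda$ with respect to degree.

\begin{prop}\label{euler}
Let $K_h=\alpha_2D+hE_1+\partial_1$, and let $G$ be multiplication by $G_\eps(1)$. For any $n,h\in\mathbb C$ and $\psi(c)=(\eps n-c)\bigl(h+\alpha_2(c+\eps n-\eps)\bigr)$,
\[
K_h\,G\{\psi\}=G\{\psi\}\Bigl(K_{h+2\alpha_2\eps^*}+n\bigl(h+\alpha_2\eps(n-1)\bigr)\Bigr).
\]
\end{prop}

\begin{proof}
The matrix elements are polynomial in $n$ and $h$, so we may assume that $\psi$ vanishes at no content. Conjugate by the diagonal operator $J_\mu\mapsto\prod_{s\in\mu}\psi(c(s))J_\mu$. The claim becomes
\begin{equation}\label{conj}
G^{-1}KG=K+2\alpha_2\eps^*E_1+\psi(0)/\eps,
\end{equation}
where
\begin{align*}
K&=\alpha_2D+hE_1+\partial_1\{\psi\}\\
&=\alpha_2\bigl(D-\partial_1\{c^2\}\bigr)+hE_1+(\alpha_2\eps-h)\partial_1\{c\}+\psi(0)\partial_1 .
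\end{align*}
Lemma~\ref{ops} with $A=0$ gives
\[
\partial_1\{c^2\}=\sum_{j,k\ge1}\bigl(\kappa jk\,t_{j+k-1}\partial_j\partial_k+(j+k+1)t_jt_k\partial_{j+k+1}\bigr)+(1-\kappa)\sum_{k\ge2}k(k-1)t_{k-1}\partial_k .
\]
Conjugation by $G$ replaces $\partial_k$ by $\partial_k+1/(\eps k)$. With $\Sigma=\sum_{k\ge1}t_k$, it adds $\Sigma/\eps$ to both $E_1$ and $\partial_1\{c\}$. For $D-\partial_1\{c^2\}$ the sums telescope, and it adds
\[
-\frac{2\kappa}{\eps}E_1-\frac{\kappa}{\eps^2}\Sigma-\frac{1-\kappa}{\eps}\Sigma=2\eps^*E_1-\Sigma .
\]
The multiples of $\Sigma$ cancel in $G^{-1}KG$, and \eqref{conj} follows.
\end{proof}

\subsection{The auxiliary variables}
Fix a word. By the Pieri formula, $\Pi=\sum_\mu T_\mu(y)J_\mu$ with
\begin{equation}\label{T}
T_\mu(y)=\sum\ \prod_{k=1}^r\pi_{\eps_k}(\mu^{k-1},\mu^k)\,y_k^{|\mu^k/\mu^{k-1}|},
\end{equation}
summed over $\emptyset=\mu^0\subseteq\dots\subseteq\mu^r=\mu$ such that $\mu^k/\mu^{k-1}$ is an $\eps_k$-strip. For $\mu$ in the hook, with coordinates $n$ and $x$, define $\tau_\mu$ by
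\begin{equation}\label{tau}
\tau_\mu^{-1}=\prod_{k=1}^r\Bigl(\eps_k^{n_k}n_k!\prod_{s\in\mu\cap L_k}\ \prod_{j<k}\frac{x_j-c(s)}{x_j+\eps_j^*-c(s)}\Bigr).
\end{equation}
Each numerator and denominator is the difference of the contents of two distinct boxes, one weakly north-east of the other, and so is non-zero. We also put $p_l=\sum_jy_j^l/\eps_j$ for $l\in\mathbb Z$, $\vartheta_j=y_j\partial_{y_j}$, $\nabla=\sum_j\partial_{y_j}$, and
\begin{gather*}
e(m)=\sum_j\bigl(\eps_jm_j(m_j-1)+2o_jm_j\bigr),\\
\mathcal D=\sum_j\eps_jy_j^2\partial_{y_j}^2+2\kappa\sum_{j\ne k}\frac{y_jy_k}{\eps_k(y_j-y_k)}\partial_{y_j}.
\end{gather*}
For $m\in\mathbb N_0^r$, the number $e(m)$ is twice the sum of the contents in the figure $m$.

\begin{lemma}\label{aux}
{\rm(a)} $T_\mu=0$ unless $\mu$ lies in the hook. In that case $y^{-n(\mu)}T_\mu$ is a polynomial in the ratios $y_{j+1}/y_j$ with constant term $\tau_\mu$.

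{\rm(b)} $\mathcal DT_\mu=e(n(\mu))T_\mu$. If $\kappa$ is irrational and $\lambda$ lies in the hook, then $\nabla T_\lambda$ is a combination of the $T_{\lambda\setminus s}$ with non-zero coefficients.

{\rm(c)} $\Delta\mathcal D\Delta^{-1}=e(\vartheta)-V$, where $V$ is a power series in the ratios. Moreover, $[\mathcal D,p_{-1}]=-2\nabla+2(1-\kappa-o_{r+1})p_{-1}$.
\end{lemma}

\begin{proof}
(a) Adding an $\eps_k$-strip to a partition in the first $k-1$ lanes gives one in the first $k$ lanes. Hence $\mu^k\subseteq\mu\cap(L_1\cup\dots\cup L_k)$ in \eqref{T}, and the constant term comes from equality for all $k$. Put $S_k=\sum_{s\in\mu\cap L_k}q^{c(s)}$. By \eqref{W} and \eqref{pieri2}, that term is
\begin{equation}\label{tau2}
\ev\Bigl(-\sum_k\bar S_k\Bigl(q^{x_k}+\sum_{j<k}(1-q^{\eps_j^*})q^{x_j}\Bigr)\Bigr)=\tau_\mu .
\end{equation}

(b) By \eqref{cauchy}, $j_\mu T_\mu$ is $J_\mu$ evaluated at $t_k=\kappa p_k$. Apply Lemma~\ref{ops} with $(y,\eps)$ in place of $(z,\delta)$, so that $A$ becomes $-o_{r+1}$. Then $D$ becomes $\mathcal D$ and $E_0$ becomes $\nabla$. For irrational $\kappa$, the only box of content $o_{r+1}$ lies outside the hook.

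(c) We have $\eps_j\vartheta_j\log\Delta=\kappa\sum_{k\ne j}y_k/(\eps_k(y_j-y_k))-o_j$. Hence $\mathcal D=e(\vartheta)+2\sum_j\eps_j(\vartheta_j\log\Delta)\vartheta_j$, which gives the first claim with $V=(e(\vartheta)\Delta)/\Delta$. Finally, $[\mathcal D,p_{-1}]=-2\nabla+(\mathcal Dp_{-1})$, and
\[
\mathcal Dp_{-1}=2\sum_j\frac1{\eps_jy_j}\Bigl(\eps_j-\sum_{k\ne j}\eps_k^*\Bigr)=2(1-\kappa-o_{r+1})p_{-1}.\qedhere
\]
\end{proof}

\section{Eigenfunctions in the Jack case}\label{sec3}

\subsection{The series}
Let $\Theta_k$ be the set of $\theta\in\mathbb N_0^{k-1}$ such that $\theta_j\le1$ whenever $\eps_j\ne\eps_k$. For $n=(n_1,\dots,n_k)$ write $n'=(n_1,\dots,n_{k-1})$. For $\theta\in\Theta_k$, let $\Gamma_j=\{x_j+l\eps_j:0\le l<\theta_j\}$ be the set of contents of the next $\theta_j$ boxes in $L_j$. Define
\begin{align}
B_k^\circ(n';\theta)&=\prod_{j<k}\frac{(b_{jk})_{\theta_j}}{\theta_j!}\prod_{a\in\Gamma_j}\ \sideset{}{'}\prod_{j<i<k}\frac{(a-x_i-\eps_i^*)(a-x_i-\eps_i\theta_i+1-\kappa)}{(a-x_i+\eps_i)(a-x_i-\eps_i\theta_i)},\label{B0}\\
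B_k(n;\theta)&=B_k^\circ(n';\theta)\prod_{j<k}\ \prod_{a\in\Gamma_j}\frac{a-x_k-\eps_k^*}{a-x_k+\eps_k},\label{B}
\end{align}
where the primed product omits those $i$ for which $\eps_i\ne\eps_k$ and $\theta_i=1$.

A \emph{chain of $\mu$} is a sequence $\bnu=(\nu^r,\dots,\nu^1)$ of partitions with $\nu^r=\mu$ such that
\begin{itemize}
\item $\nu^k\subseteq L_1\cup\dots\cup L_k$ and $|\nu^k|\le|\mu|$;
\item $\nu^{k-1}$ arises from $\nu^k\setminus L_k$ by adding a possibly empty $\eps_k$-strip.
\end{itemize}
Let $n^k\in\mathbb N_0^k$ be the coordinate vector of $\nu^k$, and put
\[
B(\bnu)=\prod_{k=2}^rB_k\bigl(n^k;n^{k-1}-(n^k)'\bigr),\qquad
m(\bnu)=\bigl(|\nu^1|,|\nu^2|-|\nu^1|,\dots,|\nu^r|-|\nu^{r-1}|\bigr).
\]

\begin{thm}\label{thmJ}
For every $\kappa>0$, every word, and every partition $\mu$ in its hook,
\begin{equation}\label{main}
J_\mu=\tau_\mu^{-1}\sum_{\bnu}B(\bnu)\,\hat f_{m(\bnu)},
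\end{equation}
where the sum is over the chains of $\mu$. No denominator in any $B(\bnu)$ vanishes.
\end{thm}

This is an identity in $\Lambda$, so it holds for all $N$ and $\tilde N$. Note that $m(\bnu)\preceq n(\mu)$, with equality only for the chain in which all added strips are empty. That chain has weight one. The rest of this section contains the proof.

\subsection{Zeros and poles of the weights}
For $j<i$, let $u=u_{ji}\ge1$ be the number of $l$ with $j\le l<i$ and $\eps_l=\eps_j$, and let $v=v_{ji}=i-j-u$. With $\rho=-\eps_j^*/\eps_j\in\{\kappa,1/\kappa\}$, we have
\begin{equation}\label{diff}
\frac{x_j-x_i}{\eps_j}=
\begin{cases}
d_{ji}+u\rho,\quad d_{ji}:=n_j-n_i-v,&\text{if }\eps_i=\eps_j,\\
(n_j-v)+(u+n_i)\rho,&\text{if }\eps_i\ne\eps_j .
\end{cases}
\end{equation}
Call $n\in\mathbb N_0^k$ \emph{full} if $n_j>v_{ji}$ whenever $j<i\le k$ and $\eps_i\ne\eps_j$. This says that the figure contains every box at which the row of one of the first $k$ lanes crosses the column of another. Fullness is preserved when coordinates are increased or the last one is dropped, and a partition with $n_k\ge1$ is full. For full $n$, the number $d_{ji}$ is the difference between the lengths of two rows, or two columns, of the figure. Hence a full $n$ is a partition exactly when all $d_{ji}\ge0$.

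\begin{lemma}\label{zeros}
Let $n\in\mathbb N_0^k$ be full and $\theta\in\Theta_k$.

{\rm(a)} If $\kappa$ is irrational, no denominator in \eqref{B0} or \eqref{B} vanishes.

{\rm(b)} The same holds for all $\kappa>0$ if $n$ and $n'+\theta$ are partitions and $(n'+\theta)/n'$ is an $\eps_k$-strip.

{\rm(c)} If $\kappa$ is irrational, $n'+\theta$ is a partition and $B_k^\circ(n';\theta)\ne0$, then $n'$ is a partition and $(n'+\theta)/n'$ is an $\eps_k$-strip.

For the statements {\rm(a)} and {\rm(c)} about $B_k^\circ$ it suffices that $n'$ is full.
\end{lemma}

\begin{proof}
Let $a=x_j+l\eps_j$, and divide the denominators $a-x_i+\eps_i$ and $a-x_i-\eps_i\theta_i$ by $\eps_j$. If $\eps_i\ne\eps_j$, both quotients are positive by \eqref{diff}. If $\eps_i=\eps_j$, they are
\[
d_{ji}+l+1+u\rho\qquad\text{and}\qquad d_{ji}+l-\theta_i+u\rho .
\]
This proves (a). In (b) we have $d_{ji}\ge0$, and also $d_{ji}\ge\theta_i$ whenever $i$ occurs in the primed product. So both numbers are positive.

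For (c), take $j<i<k$ with $\eps_i=\eps_j$ and $u=1$. We know that $d_{ji}+\theta_j-\theta_i\ge0$. If $i$ is omitted from the primed product, then $\theta_i=1\ge\theta_j$, so $d_{ji}\ge0$. Otherwise \eqref{B0} contains the factors
\[
a-x_i-\eps_i\theta_i+1-\kappa=\eps_j(d_{ji}+l+1-\theta_i),\qquad 0\le l<\theta_j,
\]
and one of them vanishes unless $d_{ji}\ge\theta_i$. Thus all $d_{ji}\ge0$, and $d_{ji}\ge\theta_i$ for the lanes of type $\eps_k$. Together with $\theta\in\Theta_k$, this is the assertion.
\end{proof}

\subsection{A formal eigenfunction}
Define $\check n$ by $\check n_j=1-2o_j/\eps_j-n_j$. This reflection replaces $x_j$ by $\eps_j-x_j$, and $e(\check n)=e(n)$.

\begin{lemma}\label{branch}
Fix $\theta\in\mathbb N_0^{k-1}$, and let $n_1\gg\dots\gg n_k\gg0$ be integers. Then $n$ and $n'-\theta$ are the coordinates of partitions $\mu$ and $\nu$. The shape $\mu/\nu$ is an $\eps_k$-strip exactly when $\theta\in\Theta_k$, and in that case
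\[
\pi_{\eps_k}(\nu,\mu)\,\tau_\nu/\tau_\mu=B_k(\check n;\theta).
\]
\end{lemma}

\begin{proof}
The claims about shapes hold because the ends of the lanes are far apart. Put $x'_j=x_j-\eps_j\theta_j$. Let $X_j$, $X_j'$, $O_j$, $Q_j$, $Q_j^*$ and $H$ be $q$ raised to the powers $x_j$, $x_j'$, $o_j$, $\eps_j$, $\eps_j^*$ and $1-\kappa$, respectively. Let $S_j$ be the sum of $q^{c(s)}$ over $\mu\cap L_j$, and let $R_j$, for $j<k$, be the sum over its last $\theta_j$ boxes. Put $R=\sum_jR_j$ and $Y_i=\sum_{j<i}(1-Q_j^*)X_j$, and define $Y_i'$ likewise from the $X'_j$. Then
\[
(1-Q_j)S_j=O_j-X_j,\qquad (1-Q_j)R_j=X_j'-X_j,\qquad Y_i'=Y_i+Z\sum_{j<i}R_j .
\]
By \eqref{W}, \eqref{pieri2} and \eqref{tau2}, the left hand side is $\ev\chi$ with
\[
\chi=(\bar S_k+\bar R)\bigl((1-Q_k)R-X_k-Y_k'\bigr)+\sum_{i\le k}\bar S_i(X_i+Y_i)-\sum_{i<k}(\bar S_i-\bar R_i)(X_i'+Y_i').
\]
Since $(1-Q_i)\bar S_i=Q_i(\bar X_i-\bar O_i)$, the terms containing some $\bar S_i$ add up to
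\[
HR(\bar X_k-\bar O_k)-\sum_{i<k}Q_i(\bar X_i-\bar O_i)\Bigl(R_i+(1-Q_i^*)\sum_{j<i}R_j\Bigr).
\]
Here the $\bar O_i$ cancel, because $Q_i\bar O_i=H\bar O_{i+1}$. Collecting what remains, we obtain
\[
\chi=\sum_{j<k}\bigl(HR_j\bar X_k-\bar R_jX_k+\chi_j\bigr)+\sum_{j<i<k}\chi_{ji},
\]
where
\begin{align*}
\chi_j&=(1-Q_k)R_j\bar R_j+Q_j^*X_j'\bar R_j-Q_jR_j\bar X_j,\\
\chi_{ji}&=(1-Q_k)(R_j\bar R_i+\bar R_jR_i)-(Q_i-H)R_j\bar X_i-(1-Q_i^*)\bar R_jX_i' .
\end{align*}
If $\eps_j=\eps_k$, then $\chi_j=\sum_{l=0}^{\theta_j-1}(Q_j^*Q_j^{-l}-Q_j^{l+1})$. Otherwise $\theta_j\le1$ and $\chi_j=0$. In both cases $\ev\chi_j=(-1)^{\theta_j}(b_{jk})_{\theta_j}/\theta_j!$.

If $\eps_i\ne\eps_k$ and $\theta_i=1$, then $R_i=X_i'$ and $Q_k=Q_i^*$, so $\chi_{ji}=0$. If $\eps_i=\eps_k$ or $\theta_i=0$, then $(1-Q_k)R_i=X_i'-X_i$, so
\[
\chi_{ji}=R_j(H\bar X_i-Q_i\bar X_i')+\bar R_j(Q_i^*X_i'-X_i).
\]
Therefore, with $c$ running over the contents that occur in $R_j$,
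\[
\ev\chi=\prod_{j<k}\frac{(b_{jk})_{\theta_j}}{\theta_j!}\prod_c\Bigl(\frac{c+1-\kappa-x_k}{c-x_k}\ \sideset{}{'}\prod_{j<i<k}\frac{(c+1-\kappa-x_i)(x_i'+\eps_i^*-c)}{(c+\eps_i-x_i')(x_i-c)}\Bigr).
\]
This is \eqref{B} with $x_i$ replaced by $\eps_i-x_i$ and $a=-c$.
\end{proof}

Define power series in the ratios, with coefficients rational in $n$, by $\Phi_1=1$ and
\begin{equation}\label{Phi}
\Phi_k(n)=\sum_{\theta\in\Theta_k}B_k(n;\theta)\prod_{j<k}(y_k/y_j)^{\theta_j}\,\Phi_{k-1}(n'+\theta).
\end{equation}
When $n$ has $k$ entries, the objects $\Delta$, $\mathcal D$, $T_\mu$ and $p_l$ will refer to the word $(\eps_1,\dots,\eps_k)$. For irrational $\kappa$ and full $n$, Lemma~\ref{zeros}(a) allows us to define
\[
\langle n|F\rangle=[y^n]\,\Delta^2\,\Phi_k(n)\,F .
\]
Define also $g_l$ by $\sum_{l\ge0}g_lw^l=\prod_{j\le k}(1-w/y_j)^{-\kappa/\eps_j}$. The $g_l$ generate the same algebra as $p_{-1},p_{-2},\dots$, and $g_1=\kappa p_{-1}$.

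\begin{lemma}\label{funct}
Let $\kappa$ be irrational and $n\in\mathbb N_0^k$ full. For Laurent polynomials $F$,
\begin{align}
\langle n|\mathcal DF\rangle&=e(n)\langle n|F\rangle,\label{left}\\
\langle n|g_lF\rangle&=\sum_{\theta\in\Theta_{k+1},\ |\theta|=l}B^\circ_{k+1}(n;\theta)\,\langle n+\theta|F\rangle,\label{dualpieri}
\end{align}
where $B_{k+1}^\circ$ and $\Theta_{k+1}$ are formed with $\eps_{k+1}=1$.
\end{lemma}

\begin{proof}
Fix an order in the ratios. By \eqref{T}, Lemma~\ref{branch} and induction on $k$, we have $y^{-n}T_\mu=\tau_\mu\Phi_k(\check n)$ up to that order whenever $n=n(\mu)$ and $n_1\gg\dots\gg n_k\gg0$. These $n$ are Zariski dense. Lemma~\ref{aux}(b),(c) therefore gives $(e(n+\vartheta)-V-e(n))\Delta\Phi_k(\check n)=0$ identically in $n$. Replacing $n$ by $\check n$, we find
\begin{equation}\label{HC}
\bigl(e(n-\vartheta)-e(n)\bigr)\Delta\Phi_k(n)=V\Delta\Phi_k(n).
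\end{equation}
Now $\langle n|\mathcal DF\rangle$ is the constant term of $y^{-n}\Delta\Phi_k(n)\cdot(e(\vartheta)-V)(\Delta F)$. The transpose of $\vartheta_j$ for the constant term pairing is $-\vartheta_j$, so \eqref{HC} gives \eqref{left}.

Next take \eqref{HC} for the word $(\eps_1,\dots,\eps_k,1)$, and let $n_{k+1}\to\infty$. Then $B_{k+1}\to B_{k+1}^\circ$, so each coefficient on the right stays bounded. On the left, the coefficient of $y^{-\gamma}$ is multiplied by $e(n+\gamma)-e(n)$, which tends to infinity if $\gamma_{k+1}\ne0$. Hence the limit of $\Delta\Phi_{k+1}$ is independent of $y_{k+1}$, and equals its value at $y_{k+1}=0$. Writing $w=y_{k+1}$, this says that
\[
\sum_\theta B^\circ_{k+1}(n;\theta)\prod_{j\le k}(w/y_j)^{\theta_j}\,\Phi_k(n+\theta)=\prod_{j\le k}(1-w/y_j)^{-\kappa/\eps_j}\,\Phi_k(n).
\]
The coefficient of $w^l$ gives \eqref{dualpieri}.
\end{proof}

\subsection{Duality}
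Let $\mathcal A_k$ be the algebra generated by the $p_l(y_1,\dots,y_k)$, $l\in\mathbb Z$.

\begin{prop}\label{dual}
Let $\kappa$ be irrational and $n\in\mathbb N_0^k$ full.

{\rm(a)} For $\mu$ in the hook, $\langle n|T_\mu\rangle$ equals $\tau_\mu$ if $n=n(\mu)$, and is zero otherwise.

{\rm(b)} If the figure $n$ is not a partition, then $\langle n|F\rangle=0$ for all $F\in\mathcal A_k$.
\end{prop}

\begin{proof}
(a) The case $n=n(\mu)$ follows from Lemma~\ref{aux}(a). Conversely, suppose that $\langle n|T_\mu\rangle\ne0$. Then $e(n)=e(n(\mu))$ by \eqref{left}. Let $\lambda=\mu\cup s$ be a partition in the hook with one more box. The partitions obtained from $\lambda$ by removing one box have distinct values of $e$, because distinct boxes have distinct contents. By \eqref{left} and Lemma~\ref{aux}(b), $\langle n|\nabla T_\lambda\rangle$ is therefore a non-zero multiple of $\langle n|T_\mu\rangle$.

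By \eqref{left} and Lemma~\ref{aux}(c), $\langle n|\nabla T_\lambda\rangle$ is also a multiple of $\langle n|p_{-1}T_\lambda\rangle$. So \eqref{dualpieri} shows that $\langle n+\mathbf e_j|T_\lambda\rangle\ne0$ for some $j$. Then $e(n+\mathbf e_j)=e(n(\lambda))$, that is, $o_j+\eps_jn_j=c(s)$. Hence $s$ is box number $n_j+1$ of $L_j$, and $n_j=n_j(\mu)$.

We can repeat the argument with $n+\mathbf e_j$ and $\lambda$, which leaves the difference $n-n(\mu)$ unchanged. Adding boxes until every lane has received one, we conclude that $n=n(\mu)$.

(b) The algebra $\mathcal A_k$ is spanned by the products $g_{l_1}\cdots g_{l_i}T_\mu$. For $i=0$ the claim follows from (a). By Lemma~\ref{zeros}(c), the full figures $n+\theta$ which contribute to \eqref{dualpieri} are not partitions either. The claim follows by induction on $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmJ}]
The case $\mu=\emptyset$ is trivial. If $n_r(\mu)=0$, every chain has $\nu^{r-1}=\mu$, with $B_r=1$. Since $\hat f_{(m,0)}=\hat f_m$, we may then drop the last letter. So assume that $n_r(\mu)\ge1$. Then every $n^k$ in a chain is full, and Lemma~\ref{zeros}(b) shows that no denominator vanishes. Both sides of \eqref{main} are thus continuous in $\kappa>0$, and we may take $\kappa$ irrational.

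By Proposition~\ref{dual}(a), $\tau_\mu J_\mu=\langle n(\mu)|\Pi\rangle$. For a full partition $n\in\mathbb N_0^k$ and $F\in\mathcal A_k$, the recursion \eqref{Phi} gives the finite sum
\[
\langle n|F\rangle=\sum_{\theta\in\Theta_k}B_k(n;\theta)\langle n'+\theta|F_\theta\rangle,\qquad
F_\theta=[y_k^{n_k-|\theta|}]\,F\prod_{j<k}(1-y_k/y_j)^{2b_{jk}} .
\]
The last product equals $\exp\bigl(2\eps_k^*\sum_{l\ge1}p_{-l}(y_1,\dots,y_{k-1})y_k^l/l\bigr)$, so $F_\theta\in\mathcal A_{k-1}$. By Proposition~\ref{dual}(b), only partitions $n'+\theta$ contribute. By Lemma~\ref{zeros}(c), we may further require $(n'+\theta)/n'$ to be an $\eps_k$-strip.

Applying this for $k=r,\dots,2$, we obtain $\langle n(\mu)|\Pi\rangle=\sum B(\bnu)[y^{m(\bnu)}]\Delta^2\Pi$, summed over chains without the bound $|\nu^k|\le|\mu|$. If that bound fails, then $m(\bnu)\not\succeq0$ and the term is zero.
\end{proof}

\section{Eigenfunctions in the general case}\label{sec4}

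\subsection{Construction of eigenfunctions}
Let $\lambda$ lie in the hook of a word, with coordinates $n$, and assume \eqref{C}. We define a point $\zeta$, a polynomial $\phi$, and numbers $U_{\lambda\mu}$ for $\mu\subseteq\lambda$.

\emph{Case A: $\alpha$ has a zero $\zeta\in\mathbb C$.} This covers the Laguerre, Jacobi and Bessel polynomials. Put
\begin{align*}
\phi(c)&=(A+c)\bigl(\alpha'(\zeta)(A-\kappa+c)+\beta(\zeta)\bigr),\\
\psi_j(c)&=(\eps_jn_j-c)\bigl(h+\alpha_2(2o_j+c+\eps_jn_j-\eps_j)\bigr).
\end{align*}
Let $\lambda^j$ be the diagram $\lambda\setminus(L_1\cup\dots\cup L_j)$, moved to the corner of the quadrant. Set
\begin{equation}\label{UA}
U_{\lambda\mu}=\frac1{C_\lambda}\sum\ \prod_{j=1}^r\Bigl(\pi_{\eps_j}(\sigma^j,\sigma^{j-1})\prod_{s\in\sigma^{j-1}/\sigma^j}\psi_j(c(s))\Bigr),
\end{equation}
summed over $\mu=\sigma^0\supseteq\dots\supseteq\sigma^r=\emptyset$ such that $\sigma^j\subseteq\lambda^j$ and $\sigma^{j-1}/\sigma^j$ is an $\eps_j$-strip.

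\emph{Case B: $\alpha$ is a non-zero constant and $\beta_1\ne0$.} This is the Hermite case. Put $\zeta=-\beta_0/\beta_1$, $\phi(c)=A+c$ and
\begin{equation}\label{UB}
U_{\lambda\mu}=\tau_\lambda^{-1}\sum_{\bnu}B(\bnu)\,[y^{m(\bnu)}]\,\Delta^2\exp\Bigl(\frac{\alpha_0p_2}{2\beta_1}\Bigr)T_\mu(y),
\end{equation}
summed over the chains of $\lambda$. Inserting \eqref{T} and the binomial and exponential series turns this into a finite sum of products.

\begin{thm}\label{thmP}
Let $\kappa>0$, and let $\alpha$, $\beta$, $N$, $\tilde N$ and the word be arbitrary. If $\lambda\ne\emptyset$ lies in the hook and $C_\lambda\ne0$, then
\begin{equation}\label{P}
P_\lambda(z)=\sum_{\mu\subseteq\lambda}\frac{U_{\lambda\mu}}{\tau_\mu}\prod_{s\in\lambda/\mu}\phi(c(s))\sum_{\text{\rm chains $\bnu$ of $\mu$}}B(\bnu)\,\hat f_{m(\bnu)}(z-\zeta)
\end{equation}
satisfies $\mathcal LP_\lambda=\mathcal E_\lambda P_\lambda$, and equals $J_\lambda(z)$ plus terms of lower degree. Here $\zeta$ is subtracted from every variable. Moreover,
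\begin{equation}\label{shift}
f_m(z-\zeta)=\sum_{l\in\mathbb N_0^r}(-\zeta)^{|l|}\prod_{j=1}^r\binom{m_j-1+(A+o_j)/\eps_j}{l_j}\cdot f_{m-l}(z),
\end{equation}
and inserting \eqref{hatf} and \eqref{shift} in \eqref{P} puts $\tau_\lambda P_\lambda$ in the form \eqref{ansatz}.
\end{thm}

\begin{proof}
For the first statement we translate the variables so that $\zeta=0$. By Theorem~\ref{thmJ}, the right hand side of \eqref{P} is then
\begin{equation}\label{PJ}
\sum_{\mu\subseteq\lambda}U_{\lambda\mu}\prod_{s\in\lambda/\mu}\phi(c(s))\,J_\mu .
\end{equation}

In case A, Lemma~\ref{ops} shows that $\mathcal L$ is induced by $\alpha_2D+hE_1+\partial_1\{\phi\}$. Comparing coefficients of $J_\mu$, we see that \eqref{PJ} is an eigenfunction of this operator whenever $\sum_\mu U_{\lambda\mu}J_\mu$ is one of $K_h$, with the same eigenvalue. Consider
\[
F=G_{\eps_1}(1)\{\psi_1\}\cdots G_{\eps_r}(1)\{\psi_r\}\,1 .
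\]
Apply Proposition~\ref{euler} to the $j$th factor with $h+2\alpha_2o_j$ in place of $h$. This gives
\[
K_hF=\sum_jn_j\bigl(h+2\alpha_2o_j+\alpha_2\eps_j(n_j-1)\bigr)F=\mathcal E_\lambda F .
\]

The coefficient of $J_\mu$ in $F$ is the sum in \eqref{UA}, taken without the restriction $\sigma^j\subseteq\lambda^j$. We claim that this restriction holds in every non-zero term. Suppose that $\sigma^j\subseteq\lambda^j$ and, say, $\eps_j=1$. Then $\sigma^{j-1}_{i+1}\le\sigma^j_i\le\lambda^{j-1}_{i+1}$ for all $i\ge1$. If $\sigma_1^{j-1}>n_j=\lambda_1^{j-1}$, then the strip contains the box $(1,n_j+1)$, at which $\psi_j$ vanishes. Thus $\sigma^{j-1}\subseteq\lambda^{j-1}$, and equality forces $\sigma^j=\lambda^j$. Columns are treated in the same way. Hence $F=C_\lambda\sum_{\mu\subseteq\lambda}U_{\lambda\mu}J_\mu$.

It remains to show that $U_{\lambda\lambda}=1$. Only $\sigma^j=\lambda^j$ contributes. If $\eps_j=1$, the strip $\lambda^{j-1}/\lambda^j$ consists of the lowest boxes of the columns of $\lambda^{j-1}$, and their contents within $\lambda$ are $o_j+c(s)$. So the second factors of $\psi_j$ are the factors of \eqref{C} belonging to $\lambda\cap L_j$, and likewise for columns. It follows that $U_{\lambda\lambda}$ is independent of $h$ and $\alpha_2$. For $h=1$ and $\alpha_2=0$ we have $K_h=e^{\partial_1}E_1e^{-\partial_1}$, so $F=U_{\lambda\lambda}e^{\partial_1}J_\lambda$. Both $F$ and $e^{\partial_1}J_\lambda$ have constant term one, so $U_{\lambda\lambda}=1$.

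In case B, $\mathcal L$ is induced by $\alpha_0D_0+\beta_1E_1$. Since $[D_0,E_1]=2D_0$, the function $\exp(\alpha_0D_0/(2\beta_1))J_\lambda$ is an eigenfunction with eigenvalue $\beta_1|\lambda|$. By Lemma~\ref{ops} it has the form \eqref{PJ}, with $U_{\lambda\mu}$ the coefficient of $J_\mu$ in $\exp(\alpha_0\partial_2/\beta_1)J_\lambda$. As $\partial_2\Pi=\frac12p_2\Pi$, Theorem~\ref{thmJ} shows that this coefficient is \eqref{UB}.

Finally, $E_0\Pi=\sum_jy_j(\vartheta_j+A/\eps_j)\Pi$ and $\sum_jy_j\vartheta_j\log\Delta=-\sum_jo_jy_j/\eps_j$. Hence
\[
E_0f_m=\sum_j\bigl(m_j-1+(A+o_j)/\eps_j\bigr)f_{m-\mathbf e_j},
\]
and applying $\exp(-\zeta E_0)$ gives \eqref{shift}. We have $m(\bnu)\preceq n(\mu)\preceq n$, and in \eqref{hatf} and \eqref{shift} all terms other than $f_m$ have lower labels. This proves the last claim.
\end{proof}

In case A the chains $\sigma$ involve $r(r+1)/2$ indices and the chains $\bnu$ involve $r(r-1)/2$. So \eqref{P} is an $r^2$-fold sum of products, where $r=M+\tilde M$, whatever the values of $|\lambda|$, $N$ and $\tilde N$.

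For all but finitely many $\beta_1$ we have $\mathcal E_\mu\ne\mathcal E_\lambda$ whenever $|\mu|<|\lambda|$, and then $P_\lambda$ is determined by its leading term. By continuity, $P_\lambda$ never depends on the word or on the choice of $\zeta$. Under the assumption of \cite{HL}, an eigenfunction of the form \eqref{ansatz} is unique, because $\mathcal L$ acts triangularly on the $f_m$ \cite[Lemma~4.1]{HL}. So $\tau_\lambda P_\lambda$ is then the polynomial constructed there.

\subsection{Completeness and the role of the hypotheses}
Put $P_\emptyset=1$. Since the $J_\lambda(z)$ form a basis, we obtain the following.

\begin{cor}
If $C_\lambda\ne0$ for all $\lambda$ with $\lambda_{N+1}\le\tilde N$, then the corresponding series \eqref{P} form a basis of $\Lambda_{N,\tilde N,\kappa}$. The word may be chosen separately for each $\lambda$. The hypothesis holds for all $\kappa>0$ if $\alpha_2=0\ne\beta_1$, and also if $\tilde N=0$ and $\beta_1/\alpha_2>0$.
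\end{cor}

Indeed, in the last case all contents are at least $-\kappa(N-1)$, so each factor of \eqref{C}, divided by $\alpha_2$, is at least $\beta_1/\alpha_2$.

The eigenvalue which \cite{HL} attaches to $m\in\mathbb Z^r$ is $\mathcal E(m)=\alpha_2e(m)+h|m|$, up to sign and an additive constant.

\begin{prop}\label{sharp}
Let $\lambda_{N+1}\le\tilde N$.

{\rm(a)} If $\lambda$ lies in the hook and $\mathcal E(m)\ne\mathcal E(n)$ for all $m\in\mathbb N_0^r$ with $m\prec n=n(\lambda)$, then $C_\lambda\ne0$.

{\rm(b)} In case A, fix $\alpha$ and $\beta(\zeta)$ such that $\phi(c(s))\ne0$ for all $s\in\lambda$. Then the poles of $P_\lambda$, as a function of $\beta_1$, are exactly the zeros of $C_\lambda$.

{\rm(c)} If $\lambda$ does not lie in the hook, then no polynomial with leading term $J_\lambda(z)$ is a linear combination of the $f_m(z)$.
\end{prop}

\begin{proof}
(a) Let $s\in\lambda\cap L_j$ and, say, $\eps_j=1$. The lowest box of $\lambda$ in the column of $s$ lies in a lane $L_i$ with $i\ge j$. Let $l$ be the number of boxes from this one to the end of $\lambda\cap L_i$, inclusive. Then $l\le n_j$, and $l=1$ if $L_i$ is a column. Obtain $m$ from $n$ by subtracting $l$ from the entries $i$ and $j$, only once if $i=j$. Summing the contents removed shows that $\mathcal E(n)-\mathcal E(m)$ is $2l$ times the factor of \eqref{C} belonging to $s$, or $l$ times that factor if $i=j$.

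(b) The polynomial $C_\lambda P_\lambda$ depends polynomially on $\beta_1$. Since $U_{\lambda\emptyset}=1/C_\lambda$, its value at $z=(\zeta,\dots,\zeta)$ is $\prod_{s\in\lambda}\phi(c(s))\ne0$.

(c) By Lemma~\ref{aux}(a), each $f_m$ is a combination of the $J_\mu$ with $\mu$ in the hook; compare \cite{Hal}.
\end{proof}

\section{Concluding remarks}\label{sec5}

\subsection{Complex coupling}
Apart from $C_\lambda$ and $\beta_1$, every denominator in \eqref{main} and \eqref{P} is, up to sign, a product of non-zero factors $p+l\kappa$ with $p,l\in\mathbb N_0$. Both theorems therefore extend to all complex $\kappa$ other than zero and the negative rationals.

\subsection{What is not covered}
At a zero of $C_\lambda$ in case A, the proof of Theorem~\ref{thmP} shows that the series for $C_\lambda P_\lambda$ still satisfies the eigenvalue equation. Its degree drops, however, and we do not describe the generalised eigenfunctions at these parameter values. Also, the $f_m$ are linearly dependent in general. Our coefficients therefore need not equal those produced by the recursion in \cite{HL}, even when the sums agree, and we do not determine which word gives the fewest terms.

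\end{document}
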